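# Satisfiability of Alternating-Time Temporal Logic with Imperfect Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the four standard imperfect-information semantics of ATL are decidable. Schobbens's logic ATL$_{ir}$ has the finite model property, and its validity problem is NEXPTIME-complete for every fixed number of agents. With two or more agents, his perfect-recall logic ATL$_{iR}$ is not recursively axiomatizable. Both objective variants have the finite model property and are EXPTIME-complete.

## 1. Introduction

**Previous results.** With perfect information, ATL [1] is completely axiomatized and its satisfiability problem is EXPTIME-complete [2, 3]. With imperfect information [4], strategies may be memoryless or use perfect recall, and ability may be subjective or objective.

Bulling and Jamroga [5] showed that these choices change the validities, and presented this as a first step towards satisfiability algorithms. Niewiadomski et al. [6] search for models of bounded size and note that "it is not even known whether the problem is decidable". Axiomatizations or decision procedures exist for related logics based on distributed knowledge, with one-step goals [7] or epistemic goals [8, 9].

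Model checking is much better understood. For memoryless strategies it is $\Delta_2^p$-complete [10], and $\mathrm P^{\mathrm{NEXPTIME}}$-complete on succinct models [11]. For perfect recall it is undecidable [12]. To my knowledge, decidability of satisfiability was open for all four semantics.

**New results.** Let $n\ge1$ be the number of agents.

**Theorem A (subjective, memoryless).** Every satisfiable formula has a finite model. For each fixed $n$, validity is NEXPTIME-complete. When the list of agents is part of the input, validity is in 2NEXPTIME.

**Theorem B (subjective, perfect recall).** For each $n\ge2$, validity is $\Pi^0_1$-hard, both over all models and over finite models. Hence the logic is undecidable and has no recursive axiomatization.

**Theorem C (objective).** For both memoryless and perfect-recall strategies, every satisfiable formula has a finite model. Satisfiability is EXPTIME-complete, whether the agents are fixed or part of the input.

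I leave open the subjective perfect-recall logic for $n=1$, and the exact complexity in Theorem A when $n$ varies.

**Method.** The starting point is Liu and Wang's completeness proof for distributed knowing how [13]. They give each ability formula its own witness action. They then unravel the epistemic relations and the action transitions together, so that combining witness actions creates no accidental abilities.

Two obstacles arise in ATL. Every joint action must be executable, and unravelling into a tree gives memoryless agents memory. We therefore attach names to the witness actions, record only the last joint action, and replace the tree by a finite random hypergraph. In this model, any strategy can be reduced to a small "plan" that the agents could also carry out in every other model.

We also use formula-named actions and modular voting [2, 14], type elimination [15], random structures that defeat all colourings in the spirit of Erdős [16], and team games in the spirit of Peterson and Reif [17].

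## 2. Definitions

Let $Ag=\{1,\dots,n\}$. For $A\subseteq Ag$, formulas and goals are
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle A\rangle\!\rangle\gamma,\qquad \gamma::=\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf W\,\varphi .$$
Here $\mathsf W$ is weak until, and $\mathsf G\varphi=\varphi\,\mathsf W\bot$.

A *model* has a set $S$ of states, a valuation, and equivalence relations $\sim_a$ with classes $[s]_a$. Agent $a$ has a nonempty set of actions at each state, constant on $\sim_a$-classes. A transition function assigns a next state to each state and action profile. The model is *finite* if $S$ and all action sets are finite.

A *strategy* of $a$ maps each nonempty finite sequence of states to an action available at its last state. It must be *uniform*: componentwise $\sim_a$-equivalent sequences receive the same action. It is *memoryless* if it depends only on the last state. A tuple $\sigma_A$ of strategies *wins $\gamma$ from $s$* if every path from $s$ consistent with $\sigma_A$ satisfies $\gamma$.

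- *Objectively*, $s\models\langle\!\langle A\rangle\!\rangle\gamma$ if some $\sigma_A$ wins $\gamma$ from $s$.
- *Subjectively*, $s\models\langle\!\langle A\rangle\!\rangle\gamma$ if some $\sigma_A$ wins $\gamma$ from every state of $\{s\}\cup\bigcup_{a\in A}[s]_a$.

Thus $\langle\!\langle\emptyset\rangle\!\rangle$ is the universal path quantifier. Some presentations omit $\{s\}$, which makes $\langle\!\langle\emptyset\rangle\!\rangle\gamma$ trivially true. That logic is a fragment of ours, so our upper bounds cover it.

## 3. Tasks and tickets

Fix $\varphi$. Let $\Phi$ be its set of subformulas and $m=|\Phi|$. Let $\Gamma\subseteq\Phi$ consist of the formulas $g=\langle\!\langle A_g\rangle\!\rangle\gamma_g$. A *Hintikka set* is a subset of $\Phi$ that respects $\neg$ and $\wedge$.

Sections 4 and 6 each specify a finite set of *types*, a set $\Theta$ of *tasks*, and a notion of *legal move*. Every type $t$ carries a Hintikka set. This defines $t\models\psi$ for Boolean combinations $\psi$ of members of $\Phi$, and hence the truth of goals on sequences of types.

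A task is either some $g\in\Gamma$, with goal $\gamma_g$, or a *negative task* $\bar g$, with goal $\neg\gamma_g$. Negated goals are rewritten using
$$\neg\mathsf X\psi\equiv\mathsf X\neg\psi,\quad\neg(\psi\mathsf U\chi)\equiv\neg\chi\,\mathsf W(\neg\psi\wedge\neg\chi),\quad\neg(\psi\mathsf W\chi)\equiv\neg\chi\,\mathsf U(\neg\psi\wedge\neg\chi).$$
An *until-task* is one whose goal has main operator $\mathsf U$.

A *position* is a pair $(t,P)$, where $P\subseteq\Theta$ is the set of *pending* tasks. A *move* there is a pair $(Q,R)$ with $Q\subseteq\Theta$ and $R\subseteq P\cap Q$. The tasks in $R$ are *resumed*, and those in $Q\setminus R$ are *started*. A position $(t',P')$ is a *successor* under this move if:

- $t'\models\psi$ whenever a task in $Q$ has goal $\mathsf X\psi$;
- $t\models\psi\vee\chi$ whenever a task in $Q$ has goal $\psi\mathsf U\chi$ or $\psi\mathsf W\chi$;
- $P'$ consists of the tasks in $Q$ of the latter kind with $t\not\models\chi$.

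A *trace* is an infinite sequence of positions $(t_i,P_i)$ and moves $(Q_i,R_i)$ linked in this way. It is *fair* if no until-task is resumed at all sufficiently large $i$.

**Lemma 1.** In a fair trace, suppose that $\theta\in Q_0$, and that $\theta\in R_i$ whenever $i>0$ and $\theta\in P_i$. Then $t_0t_1\cdots$ satisfies the goal of $\theta$.

*Proof.* For $\mathsf X$ this is immediate. Otherwise let $j\le\infty$ be the first index with $t_j\models\chi$. By induction, $\theta\in R_i$ for all finite $i$ with $0<i\le j$. So $t_i\models\psi$ for $i<j$. If $j=\infty$, fairness shows that the goal is a weak until. ∎

In the other direction we use the following evident fact.

$(\ast)$ Suppose a strategy wins a goal from $s$, and a step consistent with it leads to $s'$. If the goal is $\mathsf X\psi$, then $s'\models\psi$. Otherwise $s\models\psi\vee\chi$, and if $s\not\models\chi$ then the residual strategy wins the goal from $s'$.

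**The game on a set $T$ of positions.** In each round Challenger picks a legal move, and Builder picks a successor in $T$. Builder wins if he is never stuck and the trace is fair. This is a generalized Büchi game, so it can be solved in time polynomial in the numbers of positions and moves. Call $T$ *winning* if Builder wins from all its positions.

An *age vector* $k$ assigns a natural number to each until-task. A move increments the ages of the resumed tasks and resets the others to $0$. Given a bound $H$, call $(t,P,k)$ *safe* if $(t,P)\in T$ and Builder can play forever from it, keeping all ages at most $H$. Every legal move at a safe triple has a safe successor.

**Lemma 2.** If $T$ is winning, $(t,P)\in T$, and all ages in $k$ are at most $H-|\Theta||T|$, then $(t,P,k)$ is safe.

*Proof.* Fix an until-task $\theta$. Let $T_0=\emptyset$. Let $T_{j+1}$ consist of the positions of $T$ at which every legal move resuming $\theta$ has a successor in $T_j$.

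From a position outside $\bigcup_jT_j$, Challenger can keep resuming $\theta$ and so wins. Hence $T_{|T|}=T$, and Builder can force a move that does not resume $\theta$ within $|T|$ rounds. Doing this cyclically for all until-tasks resets every age at least once in every $|\Theta||T|$ rounds. ∎

**Tickets.** Our models have states $s=(c,t,P,k,\alpha^-)$. The triple $(t,P,k)$ is safe, $\alpha^-$ is a profile, and $c$ is additional data. Atoms are evaluated by $t$.

At any state, agent $a$ may play *idle* or a *ticket* $(h,e)$, where $h\in\Gamma$, $a\in A_h$, and $e$ is a *name*. Each construction specifies the names and which tickets are *valid* at $s$. A profile $\alpha$ *presents* $(h,e)$ if $A_h\ne\emptyset$ and all members of $A_h$ play $(h,e)$. For $h\in\Gamma$, define:

- $h\in R(s,\alpha)$ iff $h\in P$ and either $A_h=\emptyset$ or some $(h,e)$ is presented by both $\alpha$ and $\alpha^-$.
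- $h\in Q(s,\alpha)$ iff $h\in R(s,\alpha)$, or $A_h=\emptyset$ and $t\models h$, or $\alpha$ presents a valid ticket $(h,e)$.

The coalitions of distinct members of $Q(s,\alpha)$ are disjoint.

Every transition under $\alpha$ will follow a legal move $(Q,R)$ that *agrees with $\alpha$*, meaning $Q\cap\Gamma=Q(s,\alpha)$ and $R\cap\Gamma=R(s,\alpha)$. The transition updates the ages and records $\alpha$ as the new $\alpha^-$. Since ages are bounded, every path gives a fair trace. Lemma 1 therefore yields:

**Lemma 3.** Suppose $(g,e)$ is valid at $s$, or $A_g=\emptyset$ and $t\models g$. On every path from $s$ on which the members of $A_g$ always play $(g,e)$, the sequence of types satisfies $\gamma_g$. ∎

## 4. The upper bound in Theorem A

In this section the semantics is subjective and memoryless.

### 4.1 Types, plans and good sets

A *type* is a map $t:2^{Ag}\to2^\Phi$ such that $t(\emptyset)$ is a Hintikka set and $t(\emptyset)\subseteq t(B)$ for all $B$. The relation $t\models\psi$ refers to $t(\emptyset)$.

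The type $\mathrm{tp}(s)$ of a state sends $\emptyset$ to the set of formulas true at $s$. It sends $B\ne\emptyset$ to the set of formulas true somewhere in $[s]_B=\bigcap_{b\in B}[s]_b$.

The tasks are all $h\in\Gamma$, with *team* $A_h$, and all $\bar h$ with $A_h=\emptyset$, with team $Ag$. *Availability* at $t$ is defined as follows.

- If $A_h\neq\emptyset$, then $h$ is available iff $h\in t(\{a\})$ for some $a\in A_h$.
- If $A_h=\emptyset$, then $h$ is available iff $t\models h$, and $\bar h$ is available iff $t\not\models h$.

A move is *legal* if its started tasks are available and distinct tasks in $Q$ have disjoint teams.

Fix a *root type* $t^\circ$ and $g\in\Gamma$ with $A=A_g\ne\emptyset$. A *view* of agent $a$ is either the symbol $\star$ or a map from $\{B:a\in B\}$ to $2^\Phi$. Informally, $\star$ is the agent's class at the root, and any other view describes how a class meets the other agents' root classes.

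Let $v=(v_a)_{a\in Ag}$ be a tuple of views and $Z=\{a:v_a=\star\}$. The tuple *fits* a type $t$ if
$$t(B)=t^\circ(B)\quad(\emptyset\ne B\subseteq Z),\qquad t(B\cup\{a\})=v_a(B\cup\{a\})\quad(B\subseteq Z,\ a\notin Z).$$

The *labels* of $a$ are:

- idle;
- $(h,C)$, where $a\in A_h$, $\emptyset\ne C\subseteq A_h$ and $h\in t^\circ(C)$;
- $(h,\mathrm{own})$, where $A_h=\{a\}$.

There are at most $\beta=1+m2^n$ of them. A *plan* $f$ for $(t^\circ,g)$ gives each $a\in A$ a map $f_a$ from its views to its labels.

A *$T$-run* of $f$ is a fair trace in $T$, together with view tuples $v_i$ fitting $t_i$, that satisfies (R0)–(R2) below. Write $Z_i=\{a:v_{i,a}=\star\}$. At time $i$, an agent $a\in A$ *carries* the label $f_a(v_{i,a})$, and all other agents carry idle.

**(R0)** $P_0=\emptyset$, $Z_0\cap A\ne\emptyset$, and $Q_i\subseteq\Gamma$ for all $i$.

**(R1)** $h\in R_i$ iff $h\in P_i$ and either $A_h=\emptyset$ or some label $(h,C)$ is carried by all members of $A_h$ at both times $i-1$ and $i$.

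**(R2)** $h\in Q_i$ iff one of the following holds:

- $h\in R_i$;
- $A_h=\emptyset$ and $t_i\models h$;
- all members of $A_h$ carry one label $(h,C)$ at time $i$, and $C\cap Z_i\ne\emptyset$;
- $A_h=\{a\}$, $a$ carries $(h,\mathrm{own})$ at time $i$, and $h\in t_i(\{a\})$.

The plan *succeeds in $T$* if the type sequence of every $T$-run satisfies $\gamma_g$. A set $T$ of positions is *good* if:

**(G1)** $T$ is winning.

**(G2)** If $(t,P)\in T$ and $P'\subseteq P$, then $(t,P')\in T$.

**(G3)** If $(t,P)\in T$, $A_g\ne\emptyset$ and $t\not\models g$, then no plan for $(t,g)$ succeeds in $T$.

**Proposition 4.** The following are equivalent: (i) $\varphi$ is satisfiable; (ii) some good set contains a position $(t,P)$ with $t\models\varphi$; (iii) $\varphi$ has a finite model.

We prove (i)⇒(ii) in Section 4.2, and (ii)⇒(iii) in Sections 4.3–4.5. The implication (iii)⇒(i) is trivial.

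### 4.2 From a model to a good set

Fix a model of any cardinality. Call a task *enforceable from $s$* if its team can win its goal from $s$ by a history-dependent strategy, not necessarily uniform. Every task available at $\mathrm{tp}(s)$ is enforceable from $s$. For negative tasks this holds because $Ag$ can force any given path.

Let $T$ consist of all $(\mathrm{tp}(s),P)$ such that every member of $P$ is enforceable from $s$. Condition (G2) is clear.

**(G1).** Builder keeps a state $s$ of the current type and an enforcing strategy for each pending task. Given a legal move, he keeps the strategies of the resumed tasks and chooses strategies for the started ones. The teams are disjoint, so some profile follows all these strategies. He takes that transition and passes to residual strategies.

By $(\ast)$, this gives a successor in $T$. An until-task resumed forever would follow one winning strategy forever without being fulfilled, which is impossible. So the trace is fair.

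**(G3).** Let $t^\circ=\mathrm{tp}(s^\circ)$, and suppose a plan $f$ for $(t^\circ,g)$ succeeds in $T$. We show that $s^\circ\models g$.

Give the class $[s^\circ]_a$ the view $\star$. Give any other $\sim_a$-class $\kappa$ the view
$$B\mapsto\Big\{\psi\in\Phi:\psi\text{ holds somewhere in }\kappa\cap\bigcap_{b\in B\setminus\{a\}}[s^\circ]_b\Big\}.$$
For every state $s$, the views of its classes fit $\mathrm{tp}(s)$.

For each label $(h,C)$, choose a state of $[s^\circ]_C$ satisfying $h$, and a memoryless witness $\sigma^{h,C}$ for $h$ there. This witness wins $\gamma_h$ from all of $[s^\circ]_b$, for each $b\in C$. If $A_h=\{a\}$ and $h$ holds somewhere in the $\sim_a$-class $\kappa$, choose a memoryless $\sigma^{h,\kappa}$ that wins $\gamma_h$ from all of $\kappa$.

For $a\in A$, define $\sigma_a(\kappa)$ from the label that $f_a$ assigns to the view of $\kappa$:

- for $(h,C)$, play $\sigma_a^{h,C}(\kappa)$;
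- for $(h,\mathrm{own})$, play $\sigma_a^{h,\kappa}(\kappa)$ if it is defined;
- otherwise play any action.

This strategy is uniform and memoryless. Let $s_0s_1\cdots$ be a path consistent with $\sigma_A$, where $s_0\sim_as^\circ$ for some $a\in A$. Let $t_i$ and $v_i$ be the type and views of $s_i$. Define $P_i,Q_i,R_i$ by (R0)–(R2) and the update rule for pending tasks.

Attach a strategy to each $h\in Q_i$. It is the empty tuple if $A_h=\emptyset$. It is $\sigma^{h,C}$ if the members of $A_h$ carry $(h,C)$, and $\sigma^{h,[s_i]_a}$ if $a$ carries $(h,\mathrm{own})$. Step $i$ of the path is consistent with the attached strategy.

The attached strategy also wins $\gamma_h$ from $s_i$. For a started task, this follows from (R2) and the choice of the witnesses. A resumed task had the same strategy attached at time $i-1$, by (R1), so induction and $(\ast)$ apply.

By $(\ast)$ we have a trace in $T$, and it is fair for the same reason as in (G1). It is therefore a $T$-run of $f$, so the path satisfies $\gamma_g$. Thus $s^\circ\models g$, and $T$ is good. ∎

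### 4.3 A random labelling

Let $V$ be a finite set of *vertices*, with maps $\lambda_B:V^B\to2^\Phi$ for $\emptyset\ne B\subseteq Ag$. We write $\lambda_B(c)$ for $\lambda_B(c|_B)$.

Relative to $c^\circ\in V^{Ag}$, the *$a$-view* of $c_a^\circ$ is $\star$. The $a$-view of any other vertex $u$ is $B\mapsto\lambda_B(c^\circ[a:=u])$. Put $\varepsilon=2^{-m2^n}$ and $\delta=\varepsilon/(4\beta)$.

**Lemma 5.** For all sufficiently large $V$, the maps $\lambda_B$ can be chosen so that the following hold for every $c^\circ$.

(a) Every view of $a$ other than $\star$ is the $a$-view of at least $\varepsilon|V|/2$ vertices.

(b) Let $t$ be a type and $\emptyset\ne Y\subseteq Ag$. Let $U_a\subseteq V$, for $a\in Y$, have size at least $\delta|V|$. Consider the tuples $c$ with $c_a\in U_a$ for $a\in Y$ and $c_a=c_a^\circ$ otherwise. At least $\frac12\varepsilon\delta^n|V|^{|Y|}$ of them satisfy $\lambda_B(c)=t(B)$ for all $B$ with $|B\cap Y|\ge2$.

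*Proof.* Choose all values independently and uniformly.

For (a), distinct vertices $u\ne c_a^\circ$ have independent views, and each view has probability at least $\varepsilon$. By Chernoff's bound, each of the $O(|V|^n)$ requirements fails with probability $e^{-\Omega(|V|)}$.

For (b), let $r=|Y|$. The case $r=1$ is trivial. Otherwise the number of suitable tuples has expectation at least $\varepsilon\delta^n|V|^r$. A set $B$ with $|B\cap Y|=j\ge2$ contributes at most $|V|^j$ relevant random values, each of which affects at most $|V|^{r-j}$ tuples. The sum of the squared effects is thus at most $2^n|V|^{2r-2}$.

McDiarmid's inequality [18] bounds the probability of falling $x$ below the mean by $\exp(-2x^2/\Sigma)$, where $\Sigma$ is this sum. So each requirement fails with probability $e^{-\Omega(|V|^2)}$. There are only $2^{O(|V|)}$ requirements, and a union bound finishes the proof. ∎

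For every type $t$ there is a tuple $c$ with $\lambda_B(c)=t(B)$ for all $B\ne\emptyset$. To see this, apply (b) with $Y=Ag$ and $U_a=\{u:\lambda_{\{a\}}(u)=t(\{a\})\}$. These sets are large enough by (a).

### 4.4 From a good set to a finite model

Let $T$ be good. The $T$-runs of a plan are the fair paths, from designated initial nodes, of a finite graph. A node consists of a position, a view tuple and the previous labels. The runs that violate $\gamma_g$ are therefore recognized by a generalized Büchi automaton whose size is linear in that of the graph. If there is such a run, there is an ultimately periodic one. Its ages, started at $0$, are bounded.

For each of the finitely many plans covered by (G3), fix such a violating run. Let $L$ bound the ages in all of them, and put $H=L+|\Theta||T|$. Take a labelling from Lemma 5, with $V$ so large that
$$2\sqrt{|V|}+1\le\delta|V|\qquad\text{and}\qquad\tfrac12\varepsilon\delta^n|V|>n^2.$$

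We first build a *nondeterministic* model $\mathcal N$, in which a profile may have several successors. A winning strategy must succeed on all the resulting paths.

- The states are all $(c,t,P,k,\alpha^-)$ such that $c\in V^{Ag}$, $(t,P,k)$ is safe, and $\lambda_B(c)=t(B)$ for all $B\neq\emptyset$.
- Agent $a$ observes exactly $c_a$.
- The names for $h$ are the tuples $e\in V^{A_h}$ with $h\in\lambda_C(e)$ for all nonempty $C\subseteq A_h$.
- A ticket $(h,e)$ is valid iff $e_b=c_b$ for some $b\in A_h$.
- The successors under $\alpha$ are all states $(c',t',P',k',\alpha)$ such that $(t',P',k')$ results from a legal move agreeing with $\alpha$.

If $(h,e)$ is valid through $b$, then $h\in\lambda_{\{b\}}(c)=t(\{b\})$, so $h$ is available. Hence $(Q(s,\alpha),R(s,\alpha))$ is legal. By safety and the remark after Lemma 5, every profile has a successor.

**Lemma 6.** For every $\psi\in\Phi$, a state of $\mathcal N$ with type component $t$ satisfies $\psi$ iff $t\models\psi$.

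*Proof.* We use induction on $\psi$. Only the case $\psi=g\in\Gamma$ needs an argument. By the induction hypothesis, a path satisfies $\gamma_g$ iff its type sequence does. Let the given state $s^\circ$ have components $c^\circ$ and $t^\circ$, and let $A=A_g$.

**Case 1: $t^\circ\models g$.** If $A=\emptyset$, apply Lemma 3. Otherwise $c^\circ|_A$ is a name for $g$, because $g\in t^\circ(\emptyset)\subseteq t^\circ(C)=\lambda_C(c^\circ)$. The corresponding ticket is valid throughout $\bigcup_{a\in A}[s^\circ]_a$. By Lemma 3, always playing it wins.

**Case 2: $t^\circ\not\models g$ and $A=\emptyset$.** Let all agents idle. It is legal to start $\bar g$ in the first step and to resume it whenever it is pending. Safety provides a path that follows these moves. By Lemma 1, this path violates $\gamma_g$.

**Case 3: $t^\circ\not\models g$ and $A\ne\emptyset$.** Let $\sigma_A$ be a memoryless strategy. Regard each $\sigma_a$ as a function on $V$, extended by idle where necessary. Let $\sigma_a$ be constantly idle for $a\notin A$. We construct a path that defeats $\sigma_A$.

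*Step 1: extract a plan.* For a ticket $(h,e)$, put $C(e)=\{b\in A_h:e_b=c_b^\circ\}$. Define the *$a$-label* of a vertex $u$ to be:

- $(h,C(e))$, if $\sigma_a(u)=(h,e)$ and $C(e)\ne\emptyset$;
- $(h,\mathrm{own})$, if $\sigma_a(u)=(h,e)$, $C(e)=\emptyset$, $A_h=\{a\}$ and $e_a=u$;
- idle, otherwise.

The first is a permitted label, since $h\in\lambda_{C(e)}(e)=t^\circ(C(e))$.

Let $f_a(v)$ be a most frequent $a$-label among the vertices of $a$-view $v$. Let $U(a,v)$ be the set of vertices with that view and that label. For $v\ne\star$, Lemma 5(a) gives $|U(a,v)|\ge2\delta|V|$.

The maps $(f_a)_{a\in A}$ form a plan for $(t^\circ,g)$. Let $(t_i,P_i,Q_i,R_i,v_i)_{i\ge0}$ be its fixed violating run.

*Step 2: choose vertices along the run.* Define a partial map by $\mu_a(u)=e_a$ when $\sigma_a(u)=(h,e)$. Call $w$ *$a$-popular* if $w=\mu_a(c_a^\circ)$ or $|\mu_a^{-1}(w)|>\sqrt{|V|}$. At most $\sqrt{|V|}+1$ vertices are $a$-popular.

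We choose $c_0,c_1,\ldots\in V^{Ag}$ successively so that:

1. If $a\in Z_i$, then $c_{i,a}=c_a^\circ$. Otherwise $c_{i,a}$ lies in $U(a,v_{i,a})$ and is not $a$-popular.
2. $\lambda_B(c_i)=t_i(B)$ for all $B\ne\emptyset$.
3. If $b\notin Z_i$ and $a\ne b$, then $\sigma_a(c_{i,a})$ is not a ticket $(h,e)$ with $b\in A_h$ and $e_b=c_{i,b}$.
4. If $i>0$ and $a\notin Z_{i-1}$, then $c_{i,a}\notin\mu_a^{-1}(c_{i-1,a})$.

Let $Y=Ag\setminus Z_i$. Since $v_i$ fits $t_i$, condition 1 implies condition 2 for all $B$ with $|B\cap Y|\le1$. Condition 4 is automatic for $a\in Z_i$, because $c_{i-1,a}$ is not $a$-popular. So if $Y=\emptyset$, we can take $c_i=c^\circ$.

Otherwise, for each $a\in Y$, remove from $U(a,v_{i,a})$ the $a$-popular vertices and those forbidden by condition 4. This removes at most $2\sqrt{|V|}+1$ vertices, so at least $\delta|V|$ remain. Lemma 5(b) now gives more than $n^2|V|^{|Y|-1}$ tuples satisfying conditions 1, 2 and 4.

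For each pair $(a,b)$, at most $|V|^{|Y|-1}$ of these tuples violate condition 3, since in a violation $c_{i,a}$ determines $c_{i,b}$. Hence a suitable $c_i$ exists. By condition 1, the $a$-label of $c_{i,a}$ is the label that $a$ carries at time $i$.

*Step 3: lift the run.* Let $\alpha_i=(\sigma_a(c_{i,a}))_{a\in Ag}$, and let $\alpha_{-1}$ be all idle. Starting from $P_0'=\emptyset$ and $k_0'=0$, put
$$s_i=(c_i,t_i,P_i',k_i',\alpha_{i-1}),\qquad Q_i'=Q(s_i,\alpha_i),\qquad R_i'=R(s_i,\alpha_i).$$
Obtain $P'_{i+1}$ and $k'_{i+1}$ from the update rules. We prove by induction that $P_i'\subseteq P_i$, $Q_i'\subseteq Q_i$ and $R_i'\subseteq R_i$, together with the following statement.

$(\dagger)$ If $h\in Q_i'$, $\alpha_i$ presents $(h,e)$, and $C(e)=\emptyset$, then $A_h=\{a\}$ for some $a\notin Z_i$, and $e_a=c_{i,a}$.

The inclusion $P_i'\subseteq P_i$ is trivial for $i=0$, and otherwise follows from $Q_{i-1}'\subseteq Q_{i-1}$. It gives the other two inclusions for tasks with empty coalition. Now let $h\in Q_i'$, and let $\alpha_i$ present $(h,e)$.

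- *Suppose $h\in R_i'$.* Then $h\in P_i'$, so $i>0$ and $h\in Q_{i-1}'$. Also $\alpha_{i-1}$ presents the same ticket. If $C(e)=\emptyset$, then $(\dagger)$ at time $i-1$ gives $\mu_a(c_{i,a})=c_{i-1,a}$ with $a\notin Z_{i-1}$, contradicting condition 4. So $C(e)\ne\emptyset$, and all members of $A_h$ carry $(h,C(e))$ at both times. By (R1), $h\in R_i$.
- *Suppose $h\notin R_i'$, and the ticket is valid through some $b\in Z_i$.* Then $b\in C(e)\cap Z_i$, so $h\in Q_i$ by (R2).
- *Suppose $h\notin R_i'$, and the ticket is valid through some $b\notin Z_i$.* Condition 3 forces $A_h=\{b\}$. Since $e_b=c_{i,b}\ne c_b^\circ$, agent $b$ carries $(h,\mathrm{own})$. Moreover, $h\in\lambda_{\{b\}}(e)=t_i(\{b\})$. So $h\in Q_i$ by (R2), and the conclusion of $(\dagger)$ holds.

Only the last case allows $C(e)=\emptyset$, so the induction is complete.

By (G2), $(t_i,P_i')\in T$. Since $R_j'\subseteq R_j$ for all $j$, the ages in $k_i'$ are at most $L$. By Lemma 2 and condition 2, each $s_i$ is a state. Since $Q_i'\subseteq Q_i$, the state $s_{i+1}$ is a successor of $s_i$ under $\alpha_i$.

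This path is consistent with $\sigma_A$ and violates $\gamma_g$. By (R0), it starts in $[s^\circ]_a$ for some $a\in A$. Hence $s^\circ\not\models g$. ∎

By Lemma 2, every position of $T$ occurs, with zero ages, in a state of $\mathcal N$. So under (ii), $\varphi$ holds somewhere in $\mathcal N$.

### 4.5 Removing nondeterminism

Let $S$ be the state set of $\mathcal N$ and $q=|S|$. For each $(s,\alpha)$, fix a surjection $F_{s,\alpha}$ from $\mathbb Z_q$ onto the set of successors.

The new states are pairs $(s,y)$ with $y:S\to\mathbb Z_q$. The valuation and the observations ignore $y$. Each agent additionally plays a number $z_a\in\mathbb Z_q$, and the next state is
$$\Big(F_{s,\alpha}\big(y(s)+\textstyle\sum_az_a\big),\,y\Big).$$

We show by induction that $(s,y)$ and $s$ satisfy the same formulas. Paths project to paths, so a winning strategy in $\mathcal N$ lifts by always playing the number $0$.

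Conversely, take a memoryless strategy of $A$ in the new model, and suppose its projection fails on a path from a relevant start state $s'$. If $A\ne Ag$, an outside agent can reproduce this path from $(s',y)$ by choosing its numbers.

If $A=Ag$, choose the failing path so that each state on it always has the same next state. This is possible: take a shortest finite witness of failure and extend it, or close an infinite witness at its first repetition. The agents' numbers depend only on the $S$-component. So some $y'$ reproduces the path from $(s',y')$. This is also a relevant start state, because $A\neq\emptyset$ and $y'$ is unobserved.

This completes the proof of Proposition 4. ∎

### 4.6 The algorithm

Start with the set $T$ of all positions. Repeatedly delete a position at which (G1), (G2) or (G3) fails for the current $T$. For (G3), guess a plan and verify that it succeeds, by testing the automaton of Section 4.4 for emptiness. Accept when no position with $t\models\varphi$ remains.

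No member of a good set $T'\subseteq T$ is ever deleted. Indeed, Builder's winning strategies in $T'$ also win in $T$, the set $T'$ is closed under shrinking $P$, and a plan that succeeds in $T$ also succeeds in $T'$. On the other hand, a maximal sequence of deletions ends in a good set. By Proposition 4, some computation accepts iff $\varphi$ is unsatisfiable.

The numbers of positions, moves and view tuples are $2^{O(mn2^n)}$, as is the size of a plan. So the algorithm runs in nondeterministic time $2^{O(mn2^n)}$. This proves the upper bounds in Theorem A.

## 5. Lower bounds for subjective ability

Both reductions use a formula of the form "if the agents have at least this information and these powers, then they can win". Write $\mathsf K_a\psi=\langle\!\langle a\rangle\!\rangle(\psi\mathsf U\psi)$, which says that $\psi$ holds throughout $[s]_a$. Write $\Box\psi=\langle\!\langle\emptyset\rangle\!\rangle\mathsf G\psi$.

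Finite-valued variables are encoded by atoms in binary. "Agent $a$ knows $x$" means $\mathsf K_ap\vee\mathsf K_a\neg p$ for each bit $p$ of $x$. Requirements on all successors are written bitwise using $\langle\!\langle\emptyset\rangle\!\rangle\mathsf X$. In the models we construct, agents that are not mentioned have one action.

Let $D=\{(0,0),(1,0),(0,1)\}$. A *tile system* is a finite nonempty set $\Delta$ with relations $E_d\subseteq\Delta^2$ for $d\in D$, where $E_{(0,0)}$ is equality. A *tiling* of a region is a map $F$ with $(F(u),F(u+d))\in E_d$ whenever both cells lie in the region. We use two standard facts.

- Given a tile system, a tile $\tau_0$, and $k$ in unary, it is NEXPTIME-complete to decide whether $[0,2^k)^2$ has a tiling with $F(0,0)=\tau_0$ (see [19]).
- Tileability of $\mathbb N^2$ is $\Pi^0_1$-complete [20]. By compactness, it is equivalent to tileability of all finite squares.

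### 5.1 Hardness in Theorem A

Use a phase $i\in\{0,1,2,3\}$, cells $u,w\in[0,2^k)^2$, tiles $r,r'$, and a display $x$. Let $\xi$ say that all variables are in range and that:

1. $x$ equals start, $u$, $w$ or end in phase $0,1,2$ or $3$ respectively, and agent 1 knows $x$.
2. $\langle\!\langle1\rangle\!\rangle\mathsf X(r=\tau)$ holds for every tile $\tau$.
3. In every successor, $u$ and $w$ are unchanged, the phase is $\min(i+1,3)$, and $r'$ has the old value of $r$.

Let $\mathit{ok}$ say that $u=(0,0)$ implies $r'=\tau_0$, and that $w=u+d$ implies $(r',r)\in E_d$ for each $d\in D$. Consider the polynomial-size formula
$$\mathsf K_1(i=0\wedge\Box\xi)\to\langle\!\langle1\rangle\!\rangle\mathsf G(i=3\to\mathit{ok}).$$

Suppose a tiling $F$ with $F(0,0)=\tau_0$ exists. In any model, consider a class containing a $\xi$-state that displays a cell $z$. There, let agent 1 play an action that forces $r=F(z)$. Under the antecedent, this memoryless strategy gives $r'=F(u)$ and $r=F(w)$ when phase 3 is first reached.

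To preserve these values afterwards, we impose item 2 and the update of $r'$ in item 3 only in phases $0,1,2$. In phase 3, $\xi$ instead requires all variables to stay unchanged. With this definition of $\xi$, the formula is valid whenever $F$ exists.

Conversely, suppose the formula is valid. Take the model whose states are all tuples $(i,u,w,r,r')$. Agent 1 observes exactly $x$ and plays tiles. Playing $\tau$ in phase $i<3$ leads to $(i+1,u,w,\tau,r)$, and the states of phase 3 are absorbing.

The antecedent holds in phase 0. A winning memoryless strategy assigns a tile to each displayed cell, and it must succeed for all $u$ and $w$. So it is a tiling with corner $\tau_0$. This completes the proof of Theorem A. ∎

### 5.2 Proof of Theorem B

Use signals $z_1,z_2\in D$, an offset $d\in D$, and tiles $r_1,r_2$. Let $\xi$ say that all variables are in range and that, for $a=1,2$:

1. Agent $a$ knows $z_a$.
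2. $\langle\!\langle a\rangle\!\rangle\mathsf X(r_a=\tau)$ holds for every tile $\tau$.
3. $d+z_2-z_1$ lies in $D$ and is the value of $d$ in every successor.

Consider the formula
$$\bigwedge_{a=1,2}\mathsf K_a\big(d=(0,0)\wedge r_1=r_2\wedge\Box\xi\big)\ \to\ \langle\!\langle1,2\rangle\!\rangle\mathsf G\big((r_1,r_2)\in E_d\big).$$

Suppose $F$ tiles $\mathbb N^2$. In any model, let agent $a$ compute the sum $p_a$ of the signals it has seen, including the current one, and force $r_a=F(p_a)$. By items 1 and 2, a uniform perfect-recall strategy does this along all histories of $\xi$-states. By item 3, the next offset is $p_2-p_1$. So the formula is valid.

Conversely, suppose the formula holds in all finite models, and fix $N\ge1$. For $u=(j,l)\in[0,N]^2$, define a word with letters indexed $0,\dots,2N$:
$$w(u)=(1,0)^j\,(0,0)^{N-j}\,(0,1)^l\,(0,0)^{N-l+1}.$$

Take the states $(i,u_1,u_2,r_1,r_2)$ with $0\le i\le2N$, $u_a\in[0,N]^2$ and $u_2-u_1\in D$, where $r_1=r_2$ if $i=0$. Let $z_a$ be letter $i$ of $w(u_a)$. Let $d$ be the sum of the first $i$ letters of $w(u_2)$ minus the corresponding sum for $w(u_1)$. Then $d$ is always $(0,0)$ or $u_2-u_1$.

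Agent $a$ observes $(i,z_a)$ and plays a tile $\tau_a$. The next state is $(\min(i+1,2N),u_1,u_2,\tau_1,\tau_2)$.

The antecedent holds when $i=0$, so the two agents have a strategy that wins from all such states. Let $F_a(u)$ be the tile that $a$ plays after seeing the first $2N$ letters of $w(u)$. Uniformity makes this well defined. The goal at time $2N$ gives $(F_1(u),F_2(u+d))\in E_d$ whenever both cells lie in $[0,N]^2$. So $F_1=F_2$, and this map tiles the square.

As $N$ was arbitrary, $\mathbb N^2$ is tileable. Thus validity and finite validity of the formula are both equivalent to tileability. ∎

## 6. Proof of Theorem C

The fragment that uses only $\langle\!\langle\emptyset\rangle\!\rangle$ is CTL, whose satisfiability problem is EXPTIME-hard (see [21]). It remains to prove the upper bound and the finite model property.

With perfect recall, every path is the outcome of some uniform strategy of $Ag$. So $\langle\!\langle Ag\rangle\!\rangle\gamma$ is equivalent to $\neg\langle\!\langle\emptyset\rangle\!\rangle\neg\gamma$. In the perfect-recall case we may therefore assume that $Ag$ does not occur as a coalition. The rewriting increases the number of distinct subformulas only linearly.

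Types are now Hintikka sets, and $\Theta=\{g,\bar g:g\in\Gamma\}$. The task $g$ is available iff $t\models g$, and $\bar g$ is available iff $t\not\models g$. Call $\bar g$ *grand* if $A_g=Ag$, and *steering* otherwise. A move $(Q,R)$ is legal if:

**(O1)** Its started tasks are available, and distinct members of $Q\cap\Gamma$ have disjoint coalitions.

**(O2)** If a negative task is resumed, then no $h\in\Gamma$ with $A_h\ne\emptyset$ is started.

**(O3)** $Q$ contains at most one steering task $\bar g$. If it contains one, then $A_h\subseteq A_g$ for all $h\in Q\cap\Gamma$, and no grand task is resumed.

We show that $\varphi$ is satisfiable iff Builder wins the game on all positions from some $(t,\emptyset)$ with $t\models\varphi$. This game has size $2^{O(m)}$, independently of $n$, which gives the upper bound.

**From a model to a winning strategy.** Builder keeps a state $s$ of the current type and a uniform strategy profile $\rho$ of the kind under consideration. For each pending $h\in\Gamma$, the part $\rho|_{A_h}$ wins $\gamma_h$ from $s$. For each pending $\bar g$, he keeps a path from $s$ that is consistent with $\rho|_{A_g}$ and violates $\gamma_g$. He answers a legal move as follows.

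1. For each started $h\in\Gamma$, he replaces $\rho|_{A_h}$ by a witness for $h$ at $s$. By (O1) and (O2), no resumed task is affected.
2. Suppose $Q$ contains a steering task $\bar g$. If it is started, he chooses a path for it, which exists because $s\not\models g$. Whether it is started or resumed, he changes $\rho$ outside $A_g$ so that $\rho$ takes the first step of its path. By (O3), this affects no member of $Q\cap\Gamma$ and no resumed task.
3. For each started grand task, he takes the unique path from $s$ consistent with $\rho$. It violates $\gamma_g$ because $s\not\models g$.
4. He takes the transition prescribed by $\rho$, and passes to residual strategies and to the tails of the paths.

This yields a successor and preserves the invariant. A task resumed forever keeps following its strategy or its path, so the trace is fair.

**From a winning strategy to a finite model.** Let $T$ be Builder's winning region, which is a winning set, and let $H=|\Theta||T|$. The names are $0,\dots,2n$. Let $q$ be the number of pairs consisting of a name and a safe triple.

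An action has three components: idle or a ticket, a bit, and a number in $\mathbb Z_q$. The definitions of Section 3 refer to the first component. The states are the tuples $(c,t,P,k,\alpha^-)$ in which $(t,P,k)$ is safe and $c$ is a name not occurring in $\alpha^-$. No agent can distinguish any two states. A ticket $(h,e)$ is valid iff $e=c$ and $t\models h$.

An *option* at $(s,\alpha)$ consists of a name not occurring in $\alpha$ and a safe successor triple. The triple must result from a legal move that agrees with $\alpha$ and treats each grand task as follows:

- it is in $R$ iff it is pending and $\alpha=\alpha^-$;
- it is in $Q$ iff it is in $R$ or available.

Options exist, because the move of this kind with no steering task is legal. For (O2), note that if $\alpha=\alpha^-$ then $c$ does not occur in $\alpha$, so no ticket played is valid.

Fix a surjection from $\mathbb Z_q$ onto each nonempty set of options. The sum of the agents' numbers selects an option. Together with $\alpha$, this option is the next state.

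We show by induction that every state satisfies exactly the formulas in its type. Let $g\in\Gamma$. If $t\models g$, apply Lemma 3, using the ticket $(g,c)$ when $A_g\neq\emptyset$. Now suppose $t\not\models g$.

*If $A_g=Ag$*, we are in the memoryless case, so a strategy repeats one profile forever. Then $\bar g$ belongs to the first move and is afterwards resumed whenever it is pending. By Lemma 1, the outcome violates $\gamma_g$.

*If $A_g\ne Ag$*, even a perfect-recall strategy of $A_g$ is a fixed sequence of joint actions. Let the outside agents idle. One of them chooses its bit so that $\alpha\ne\alpha^-$ at every step. The set of options then does not depend on the numbers, so this agent can select any option.

It always selects a name that $A_g$ uses neither in the current step nor in the next. This excludes at most $2n$ names, and ensures that no valid ticket is played after the first step. It is therefore legal to start $\bar g$ in the first step and to resume it whenever it is pending. Safety provides options for these moves. By Lemma 1, the resulting path violates $\gamma_g$.

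Finally, Lemma 2 shows that the winning position $(t,\emptyset)$ occurs, with zero ages, in a state. That state satisfies $\varphi$. ∎

The criterion just proved is the same for both kinds of strategy. Hence, on formulas that do not mention the grand coalition, the two objective semantics have the same validities.
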